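\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bE}{{\bf E}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\pr}{{\rm pr}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im\,}}
\newcommand{\less}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{thm}{Theorem}[subsection]
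\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{The topology of Kuranishi atlases without filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim proved that a finite, filtered, weak Kuranishi atlas on a compact space has a shrinking whose virtual neighbourhood is Hausdorff and carries an admissible metric. We remove the filtration, the compactness and the finiteness, and we do not shrink the footprints. A countable system of topological Kuranishi charts and transition data can be cut down to such an atlas if and only if the cocycle identity holds near the zero sets. The resulting atlas embeds in a single locally compact chart. We also characterize the systems that can be tamed. For finite systems on compact spaces we show that the choice of shrinking and metric is contractible, and that in the smooth case with trivial isotropy the single chart can be taken smooth and finite dimensional.
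\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\NI {\bf Historical Context:}
The Kuranishi method of Fukaya--Ono \cite{FO} describes a moduli space $X$ locally by zero sets of sections $\s_I:U_I\to\E_I$. To perturb these sections one glues the domains $U_I$ to a virtual neighbourhood $|\Kk|$ of $X$. The coordinate changes are controlled only near the zero sets, so $|\Kk|$ may be non-Hausdorff and the charts may fail to inject into it. There are two kinds of theorem that repair this by shrinking the charts.

McDuff--Wehrheim \cite[Theorem~3.1.9]{MW} work with atlases, which have a chart for every nonempty intersection of basic footprints. They assume a {\it filtration}, the topological form of the requirement that the obstruction space of each transition chart be the direct sum of the basic ones. From it they obtain a {\it tame} shrinking, unique up to concordance, that has Hausdorff realizations, embedded charts, and an admissible metric. McDuff \cite{Mc1} weakens additivity so as to allow products, but regards some version of it as crucial for taming.

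Fukaya--Oh--Ohta--Ono \cite{FOOO} work with good coordinate systems. Their Shrinking Lemma needs no filtration, but assumes that any two overlapping charts are related by a direct coordinate change. Related results are due to Yang \cite{Y} and Tian--Xu \cite[Theorem~7.28]{TX}. Theorems of both kinds concern finitely many charts around a compact set, and they give up part of each footprint.

\MS
\NI {\bf Aim of this paper:}
We show that none of these restrictions is needed.

\begin{quote}
{\it Consider countably many topological Kuranishi charts with transition data, on a space that need not be compact. If the cocycle identity holds near the zero sets, then the zero sets have arbitrarily small neighbourhoods that form an atlas with the strong cocycle condition, Hausdorff realizations, embedded charts, and an admissible metric.}
\end{quote}

\NI
The hypothesis is clearly necessary. It holds for every weak atlas, filtered or not, and it covers the good coordinate systems of \cite{FOOO}; see Example~\ref{ex:gcs}.

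\MS
\NI {\bf Ideas and Challenges:}
In \cite{MW}, two identified points of $U_I$ and $U_J$ are compared in the smaller chart $U_{I\cap J}$. This is what the filtration provides, and both the Hausdorff property and the induction that constructs the shrinking rely on it. Without a filtration the images of $U_I$ and $U_J$ in $U_{I\cup J}$ may overlap in an uncontrolled way, so we use only the larger chart $U_{I\cup J}$. We first cut the resulting relation down to a closed equivalence relation and map its quotient injectively to the Hilbert cube. All domains are then chosen at once, by pulling back open subsets of the cube. Gluing thin neighbourhoods along a given subspace is an old idea, used for invertible transition maps by Whitney--Bruhat \cite{WB}. Since we keep the whole footprints, the zero sets are noncompact even when $X$ is compact, and the subsequence arguments of \cite{FOOO} do not apply. They are replaced by a tube lemma for noncompact sets, Lemma~\ref{le:tube}.

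\MS
\NI {\bf Key Notions and Results:}
The main result is Theorem~\ref{thm:main}. Its parts and complements are as follows.

\begin{itemize}
\item[(a)] Definition~\ref{def:coh} introduces {\bf coherent} atlases by four conditions that involve no filtration. Tame atlases are coherent. Proposition~\ref{prop:thin} constructs coherent restrictions with unchanged footprints.

\item[(b)] By Proposition~\ref{prop:global}, every coherent atlas embeds in one {\bf global chart}, with no further shrinking. In particular every tame atlas is metrizable, whereas \cite{MW} proves this for preshrunk ones.

\item[(c)] Tameness itself cannot always be achieved. Theorem~\ref{thm:crit} shows that it can be achieved, with unchanged footprints, exactly when the coordinate changes satisfy two further conditions near the zero sets.

\item[(d)] The range of the theorem cannot be enlarged. It fails for {\it every} uncountable footprint cover (Example~\ref{ex:unc}), and also if local compactness is dropped from the definition of a chart (Example~\ref{ex:lc}).

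\item[(e)] Theorem~\ref{thm:fam} extends {\bf families} of coherent or tame shrinkings, with their metrics, over parameter spaces of any dimension. Uniqueness up to concordance is the case of an interval.

\item[(f)] The existence of reductions and the compactness of perturbed zero sets hold without filtrations (Corollary~\ref{cor:red}). Moreover, every weak smooth atlas with trivial isotropy, additive or not, has a shrinking that embeds in a single smooth chart (Theorem~\ref{thm:smooth}).
\end{itemize}

\section{Coherent Kuranishi atlases}\label{s:def}

By an {\bf LC space} we mean a separable, locally compact, metrizable space. This class is closed under countable disjoint unions, finite products, and passage to open or closed subsets. Recall that a locally compact subspace of a Hausdorff space is open in its closure. Throughout, $X$ is a nonempty LC space, $\HH:=[0,1]^\N$ is the Hilbert cube, and $V\sqsubset U$ means that $V$ has compact closure in $U$. This section recalls the notions of \cite{MW} in the generality that we need, and then states the main theorem.

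\subsection{Charts, transition data, and restrictions}

\begin{defn}
A {\bf chart} $\bK=(U,\E,\s,\psi)$ with open {\bf footprint} $F\subset X$ consists of a continuous map $\pr:\E\to U$ of LC spaces, two continuous sections $0,\s:U\to\E$, and a homeomorphism $\psi$ from the zero set $Z:=\{x\,|\,\s(x)=0(x)\}$ to $F$.

A {\bf coordinate change} from $\bK_I$ to $\bK_J$ consists of an open set $U_{IJ}\subset U_I$ with $U_{IJ}\cap Z_I=\psi_I^{-1}(F_I\cap F_J)$ and a topological embedding $\hP_{IJ}:\E_I|_{U_{IJ}}\to\E_J$. It must cover a topological embedding $\phi_{IJ}:U_{IJ}\to U_J$ and intertwine the maps $0$, $\s$, and $\psi$ of the two charts.
\end{defn}

\begin{defn}\label{def:pre}
A {\bf pre-atlas} $\Kk$ on $X$ consists of
\begin{itemize}
\item a cover $(F_i)_{i\in A}$ of $X$ by at most countably many nonempty open sets;
\item a chart $\bK_I$ with footprint $F_I:=\bigcap_{i\in I}F_i$ for each $I$ in the set $\Ii$ of finite nonempty $I\subset A$ with $F_I\neq\emptyset$;
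\item a coordinate change $\hP_{IJ}$ from $\bK_I$ to $\bK_J$ for all $I\subset J$ in $\Ii$, with $\hP_{II}=\id$.
\end{itemize}
We call $\Kk$ {\bf compact} if $X$ is compact and $A$ is finite.
\end{defn}

The setting of \cite{MW} is the compact one. We write $\Uu:=\bigsqcup_I U_I$ and $\Zz:=\bigsqcup_I Z_I$, denote the union of the footprint maps by $\psi:\Zz\to X$, and set $U_{IL}:=\emptyset$ for $L\notin\Ii$. Since $\hP_{IJ}$ is injective, we have $\phi_{IJ}^{-1}(Z_J)=\psi_I^{-1}(F_J)$. The embedding $\phi_{IJ}$ maps this set {\it onto} $Z_J$, which gives the following fact.
\begin{equation}\label{eq:nbhd}
\begin{minipage}{0.82\textwidth}
For each neighbourhood $N\subset U_I$ of $\psi_I^{-1}(F_J)$ there is a neighbourhood $N'\subset U_J$ of $Z_J$ with $\phi_{IJ}^{-1}(N')\subset N$.
\end{minipage}
\end{equation}

\begin{defn}\label{def:cocycle}
For $I\subset J\subset K$ in $\Ii$ consider the identity $\hP_{JK}\circ\hP_{IJ}=\hP_{IK}$.
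\begin{itemize}
\item $\Kk$ satisfies the {\bf germ cocycle condition} if the identity always holds over some open neighbourhood $N_{IJK}\subset U_{IK}\cap\phi_{IJ}^{-1}(U_{JK})$ of $\psi_I^{-1}(F_K)$.
\item $\Kk$ is a {\bf weak atlas} if it always holds over all of $U_{IK}\cap\phi_{IJ}^{-1}(U_{JK})$.
\item A weak atlas is an {\bf atlas} if always $\phi_{IJ}^{-1}(U_{JK})\subset U_{IK}$. It satisfies the {\bf strong cocycle condition} if always $\phi_{IJ}^{-1}(U_{JK})=U_{IK}$.
\end{itemize}
\end{defn}

For an atlas, the {\bf virtual neighbourhood} $|\Kk|$ is the quotient of $\Uu$ by the equivalence relation generated by $x\sim\phi_{IJ}(x)$. We denote the projection by $\pi_\Kk$. The space $|\bE_\Kk|$ is formed in the same way from $\bigsqcup_I\E_I$ and the $\hP_{IJ}$. Both carry the quotient topology. A bounded metric on the set $|\Kk|$ is {\bf admissible} if its pullback to each $U_I$ induces the given topology, and $\Kk$ is {\bf metrizable} if there is such a metric.

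\begin{defn}
Let $\Vv=\bigsqcup V_I\subset\Uu$ be open, with $V_I\cap Z_I=\psi_I^{-1}(F'_I)\neq\emptyset$ for some open cover $(F'_i\subset F_i)_{i\in A}$ of $X$. The {\bf restriction} $\Kk|_\Vv$ is the pre-atlas obtained by restricting the charts to $V_I$ and the coordinate changes to
$$
V_{IJ}:=V_I\cap\phi_{IJ}^{-1}(V_J).
$$
It is a {\bf thinning} if $\Zz\subset\Vv$, that is, if the footprints are unchanged. It is a {\bf shrinking} if $\Kk$ is compact and $V_I\sqsubset U_I$ for all $I$.
\end{defn}

Shrinkings are as in \cite[Definition~3.3.2]{MW}. The germ cocycle condition passes to all restrictions, and it holds for $\Kk$ as soon as it holds for one thinning.

\subsection{Coherence and tameness}

For $I,J\in\Ii$ and $K=I\cup J$ let
$$
R_{IJ}:=\bigl\{(x,y)\in U_{IK}\times U_{JK}\,\big|\,\phi_{IK}(x)=\phi_{JK}(y)\bigr\},
$$
which is empty if $K\notin\Ii$. Let $R_\Kk\subset\Uu\times\Uu$ be the union of these sets.

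\begin{defn}\label{def:coh}
A pre-atlas is a {\bf coherent atlas} if
\begin{itemize}
\item[(C1)] it is a weak atlas that satisfies the strong cocycle condition;
\item[(C2)] $U_{IJ}\cap U_{IK}=U_{I(J\cup K)}$ for all $I\subset J,K$;
\item[(C3)] $\im\phi_{IJ}$ is closed in $U_J$ for all $I\subset J$;
\item[(C4)] $R_{IJ}$ is closed in $U_I\times U_J$ for all $I,J$.
\end{itemize}
\end{defn}

For comparison we recall \cite[Definitions~3.1.3 and 3.1.10]{MW}.

\begin{defn}\label{def:tame}
A {\bf filtration} of a weak atlas is a family of closed sets $\E_{IJ}\subset\E_J$, for $J\in\Ii$ and possibly empty $I\subset J$, such that
\begin{itemize}
\item[(F1)] $\E_{JJ}=\E_J$ and $\E_{\emptyset J}=\im 0_J$;
\item[(F2)] $\hP_{JK}\bigl(\E_{IJ}\cap\pr_J^{-1}(U_{JK})\bigr)=\E_{IK}\cap\pr_K^{-1}(\im\phi_{JK})$ for $I\subset J\subset K$;
\item[(F3)] $\E_{HJ}\cap\E_{IJ}=\E_{(H\cap I)J}$ for $H,I\subset J$;
\item[(F4)] $\im\phi_{IJ}$ is an open subset of $\s_J^{-1}(\E_{IJ})$ for $\emptyset\ne I\subset J$.
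\end{itemize}
A filtered weak atlas is {\bf tame} if it satisfies {\rm (C2)} and
\begin{equation}\label{eq:tame}
\phi_{IJ}(U_{IK})=U_{JK}\cap\s_J^{-1}(\E_{IJ})\qquad\text{for all } I\subset J\subset K \text{ in }\Ii .
\end{equation}
\end{defn}

A restriction $\Kk|_\Vv$ inherits the filtration $\E_{IJ}\cap\pr_J^{-1}(V_J)$.

\begin{lemma}\label{le:tamecoh}
A filtered weak atlas is tame if and only if it is coherent and
\begin{equation}\label{eq:image}
\im\phi_{IJ}=\s_J^{-1}(\E_{IJ})\qquad\text{for all } I\subset J \text{ in }\Ii .
\end{equation}
\end{lemma}

\begin{proof}
Conditions (C1) and \eqref{eq:image} give \eqref{eq:tame}. Conversely, let $\Kk$ be tame. We follow \cite[\S3.1--3.2]{MW}. The case $J=K$ of \eqref{eq:tame} is \eqref{eq:image}, and it implies (C3). By (C2) we have $U_{IK}\subset U_{IJ}$ for $I\subset J\subset K$, so \eqref{eq:tame} and \eqref{eq:image} give (C1).

For (C4) let $K=I\cup J\in\Ii$ and $H=I\cap J$. By (F3) we have $\im\phi_{IK}\cap\im\phi_{JK}=\s_K^{-1}(\E_{HK})$. If $H=\emptyset$, this set is $Z_K$, and $R_{IJ}=\{(x,y)\in Z_I\times Z_J\,|\,\psi(x)=\psi(y)\}$ is closed. Otherwise it is $\im\phi_{HK}$. Then (C1) and $U_{HK}=U_{HI}\cap U_{HJ}$ give
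$$
R_{IJ}=\bigl\{(x,y)\in\im\phi_{HI}\times\im\phi_{HJ}\,\big|\,\phi_{HI}^{-1}(x)=\phi_{HJ}^{-1}(y)\bigr\},
$$
which is closed by (C3).
\end{proof}

\begin{defn}\label{def:global}
An {\bf embedding} of an atlas $\Kk$ {\bf in a global chart} consists of a chart $\bK=(B,\E,\s,\psi)$ with footprint $X$ and coordinate changes $(j_I,\widehat\jmath_I)$ from $\bK_I$ to $\bK$, defined over all of $U_I$. We require that $\widehat\jmath_J\circ\hP_{IJ}=\widehat\jmath_I$ over $U_{IJ}$, and that the induced maps $|\Kk|\to B$ and $|\bE_\Kk|\to\E$ be injective.
\end{defn}

We can now state the main result. Metric concordances are defined in Section~\ref{ss:conc}.

\begin{thm}\label{thm:main}
Let $\Kk$ be a pre-atlas.
\begin{enumerate}
\item $\Kk$ has a coherent thinning $\Kk|_\Vv$ if and only if it satisfies the germ cocycle condition. In that case $\Vv$ can be chosen inside any given neighbourhood of $\Zz$. If $\Kk$ is a filtered weak atlas, then $\Kk|_\Vv$ can moreover be chosen tame.
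\item If $\Kk$ is coherent, then $|\Kk|$ and $|\bE_\Kk|$ are Hausdorff, and the maps $U_I\to|\Kk|$ and $\E_I\to|\bE_\Kk|$ are homeomorphisms onto their images. Moreover, $\Kk$ embeds in a global chart and is metrizable.
\item If $\Kk$ is compact and satisfies the germ cocycle condition, then it has a coherent shrinking. Any two coherent shrinkings with admissible metrics are joined by a coherent metric concordance that is a shrinking of $[0,1]\times\Kk$. If $\Kk$ is a filtered weak atlas, the same holds with ``tame'' in place of ``coherent''.
\end{enumerate}
\end{thm}

\begin{proof}
The necessity in (i) follows from (C1), and the sufficiency is Proposition~\ref{prop:thin} together with Corollary~\ref{cor:tame}. Part (ii) is proved in Propositions~\ref{prop:Haus} and~\ref{prop:global}, and part (iii) in Corollary~\ref{cor:conc}.
\end{proof}

The compact filtered case contains \cite[Theorem~3.1.9]{MW}; to get a preshrunk shrinking, apply (iii) twice. Part (ii) cannot be improved to metrizability or local compactness of the quotient topology itself, by \cite[Example~2.4.5]{MW}.

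\begin{example}[Good coordinate systems]\label{ex:gcs}\rm
An abstract good coordinate system in the weak sense \cite{FOOO} consists of LC spaces $U_p$, indexed by a finite poset, with closed subsets $S_p$ identified with open sets $F_p\subset X$. For $q\le p$ there is a coordinate change $\varphi_{pq}$ of the domains, the cocycle identity holds wherever both sides are defined, and charts with intersecting footprints have comparable indices. We may allow the poset to be countable, and we assume $F_p\ne\emptyset$ and $X=\bigcup F_p$.

Let $\E_p$ be two copies of $U_p$ glued along $S_p$, with $0$ and $\s$ the two inclusions. Each $I\in\Ii$ is a chain, and we let $\bK_I$ be a restriction of $\bK_{\max I}$ with footprint $F_I$. This is a weak atlas, in general without any filtration. Let $\Kk|_\Vv$ be a coherent thinning. By Proposition~\ref{prop:Haus}, points $x\in V_q$ and $y\in V_p$ are equivalent exactly if $K=\{p,q\}\in\Ii$, say with $q\le p$, and $y=\varphi_{pq}(x)$ with $x$ in the open set $V_{qK}\cap\varphi_{pq}^{-1}(V_{pK})$. So these restricted coordinate changes define an equivalence relation on $\bigsqcup V_p$. Its quotient is Hausdorff, since it injects continuously into the virtual neighbourhood. These are the two conclusions of the Shrinking Lemma of \cite{FOOO}, obtained here with the original footprints.
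\er
\end{example}

\section{The virtual neighbourhood of a coherent atlas}\label{s:real}

This section proves Theorem~\ref{thm:main}~(ii). Its first lemma is also used in Section~\ref{s:thin}.

\subsection{Closed equivalence relations}

We use the classical fact that the quotient of a compact metrizable space by a closed equivalence relation is Hausdorff; see \cite[Lemma~3.2.4]{MW}. A map is called {\bf invariant} if it is continuous and constant on equivalence classes. Part (i) below is the usual argument for the normality of an increasing union of compact Hausdorff spaces.

\begin{lemma}\label{le:fun}
Let $R\subset Y\times Y$ be a closed equivalence relation on an LC space, and let $S\subset Y$ be closed and saturated.
\begin{enumerate}
\item Every invariant function $S\to[0,1]$ extends to an invariant function $Y\to[0,1]$.
\item There is an invariant map $f:Y\to\HH$ that induces an injection on $Y/R$. In particular $Y/R$ is Hausdorff.
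\item Suppose that the classes in $S$ are the fibers of a continuous open surjection $\psi:S\to X$. Then we can also arrange $f|_S=\iota\circ\psi$ for an embedding $\iota:X\to\HH$.
\item Given countably many open sets $Y_I\subset Y$ for which $Y_I\to Y/R$ is an embedding, we can also arrange that each $f|_{Y_I}$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
Exhaust $Y$ by compact sets $L_n\subset{\rm int}\,L_{n+1}$. The quotients $Q_n=L_n/R$ are compact Hausdorff, and $Q_n$ is a closed subspace of $Q_{n+1}$. The function in (i) descends continuously to the compact image $S_n\subset Q_n$ of $S\cap L_n$. Since $S$ is saturated, $S_{n+1}\cap Q_n=S_n$. So Tietze's theorem extends the function inductively from $Q_n\cup S_{n+1}$ to $Q_{n+1}$. The resulting function on $Y$ is continuous on each ${\rm int}\,L_n$, which proves (i).

Equivalence classes are closed. So by (i), the open sets $\{(y,y')\,|\,g(y)\ne g(y')\}$, for invariant $g:Y\to[0,1]$, cover $(Y\times Y)\less R$. Countably many of them suffice, and the corresponding $g$ are the coordinates of the map in (ii).

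For (iii) and (iv) we add countably many further coordinates. For (iii), embed $X$ in $\HH$, compose with $\psi$, and extend by (i). Then $f|_S$ descends to a continuous map $\iota$ on $X$, which is an embedding because some of its coordinates already form one.

For (iv), fix a countable base of $Y_I$ and consider the pairs $N'\sqsubset N$ in it. By assumption $Y_I\less N$ is the trace on $Y_I$ of a closed saturated set. The saturation of the compact set $\ov{N'}$ is disjoint from that set, and it is closed because $R$ is closed. Hence (i) gives an invariant function that equals $1$ on $N'$ and $0$ on $Y_I\less N$. These functions separate points from closed sets in $Y_I$, so they embed $Y_I$.
\end{proof}

\subsection{Hausdorff property and global charts}

\begin{prop}\label{prop:Haus}
Let $\Kk$ be coherent. Then the equivalence relation on $\Uu$ is $R_\Kk$. The equivalence relations on $\Uu$ and $\bigsqcup\E_I$ are closed, the spaces $|\Kk|$ and $|\bE_\Kk|$ are Hausdorff, and the maps $U_I\to|\Kk|$ and $\E_I\to|\bE_\Kk|$ are embeddings.
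\end{prop}

\begin{proof}
Let $(Y_I,Y_{IJ},\varphi_{IJ})$ stand either for $(U_I,U_{IJ},\phi_{IJ})$ or for $(\E_I,\E_I|_{U_{IJ}},\hP_{IJ})$. Conditions (C1) and (C2) hold in both cases.

For $x\in Y_I$ and $y\in Y_J$ write $x\approx y$ if $\varphi_{IK}(x)=\varphi_{JK}(y)$ for some $K\supset I\cup J$. By (C1) and the injectivity of $\varphi_{(I\cup J)K}$, this then holds for $K=I\cup J$. Suppose that $x\approx y$ by means of $K$ and $y\approx z$ by means of $L$. Then (C2) gives $y\in Y_{JM}$ for $M=K\cup L$. By (C1), the points $x,y,z$ all have the same image in $Y_M$. So $\approx$ is an equivalence relation, and hence it equals $\sim$.

On $\Uu$ this relation is closed by (C4). If pairs of equivalent points converge in $\E_I\times\E_J$, then their base points converge to a point of $R_{IJ}$. So the limits lie in the domains of $\hP_{I(I\cup J)}$ and $\hP_{J(I\cup J)}$, and they are equivalent by continuity. Thus both relations are closed, and both quotients are Hausdorff by Lemma~\ref{le:fun}.

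The case $I=J$ shows that $Y_I$ injects into the quotient. It remains to find, for each closed $S\subset Y_I$, a saturated open set $\bigsqcup\Omega_J$ with $\Omega_I=Y_I\less S$. For $K\supset I$ let $S_K$ be the closure of $\varphi_{IK}(S\cap Y_{IK})$ in $Y_K$. If $I\subset K\subset L$, then (C1) gives
$$
\varphi_{IL}(S\cap Y_{IL})=\varphi_{KL}\bigl(\varphi_{IK}(S\cap Y_{IK})\cap Y_{KL}\bigr).
$$
Since $\varphi_{KL}$ is an embedding with open domain, it follows that
\begin{equation}\label{eq:SKL}
\varphi_{KL}^{-1}(S_L)=S_K\cap Y_{KL}.
\end{equation}
Put $\Omega_J:=\varphi_{J(I\cup J)}^{-1}(Y_{I\cup J}\less S_{I\cup J})$, which is empty if $I\cup J\notin\Ii$. These sets are open, and $\Omega_I=Y_I\less S$. To check saturation let $J\subset J'$ and $y\in Y_{JJ'}$, and write $y'=\varphi_{JJ'}(y)$, $K=I\cup J$, $L=I\cup J'$. By (C2) and (C1),
$$
y\in Y_{JK}\iff y\in Y_{JL}\iff y'\in Y_{J'L}.
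$$
When these hold, we have $\varphi_{J'L}(y')=\varphi_{KL}(\varphi_{JK}(y))$. So \eqref{eq:SKL} shows that $y\in\Omega_J$ if and only if $y'\in\Omega_{J'}$.
\end{proof}

\begin{prop}\label{prop:global}
Every coherent atlas embeds in a global chart $(B,\E,\s,\psi)$, and hence is metrizable. If $X$ is compact, then $B$ and $\E$ can be chosen compact.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Haus}, Lemma~\ref{le:fun} applies to $Y=\bigsqcup\E_I$, $S=\bigsqcup 0_I(Z_I)$, and $Y_I=\E_I$. Let $f$ satisfy (ii)--(iv) of that lemma, and define
$$
j:\Uu\to\HH\times\HH,\qquad j(x):=\bigl(f(0_I(x)),\,f(\s_I(x))\bigr)\quad\text{for } x\in U_I .
$$
This map is invariant, injective on $|\Kk|$, and an embedding on each $U_I$. The preimage of the diagonal is $\Zz$, and $X':=j(\Zz)$ is a homeomorphic copy of $X$. Since $X'$ is locally compact, $B:=(\HH\times\HH)\less(\ov{X'}\less X')$ is open. It contains $j(\Uu)$, and $X'$ is closed in $B$. Choose a continuous $\rho:B\to[0,1]$ with zero set $X'$.

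The unions of the sets $\im 0_I$ and of the sets $\im\s_I$ are closed and saturated in $Y$, and they meet only over $\Zz$. So Lemma~\ref{le:fun}~(i) gives an invariant $g:Y\to[0,1]$ with $g\circ 0_I=0$ and $g\circ\s_I=\rho\circ j$. Let $\E:=B\times\HH\times[0,1]$, and for $b=(b_1,b_2)\in B$ and $e\in\E_I$ put
$$
0(b):=(b,b_1,0),\qquad \s(b):=(b,b_2,\rho(b)),\qquad \widehat\jmath_I(e):=\bigl(j(\pr_I(e)),f(e),g(e)\bigr).
$$
The zero set of this chart is $X'\cong X$. The maps $\widehat\jmath_I$ are embeddings that cover $j|_{U_I}$ and intertwine both sections. They are invariant and injective on $|\bE_\Kk|$. Any metric inducing the topology of $\HH\times\HH$ pulls back to an admissible metric. If $X$ is compact, then $B=\HH\times\HH$.
\end{proof}

\section{Construction of coherent and tame atlases}\label{s:thin}

This section proves Theorem~\ref{thm:main}~(i), decides when a tame thinning exists, and shows that the standing assumptions are needed.

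\subsection{Neighbourhoods of noncompact zero sets}

A closed set that misses a product of noncompact closed sets need not miss any product of their neighbourhoods. The following stronger hypothesis repairs this, for countably many conditions at once.

\begin{lemma}\label{le:tube}
Let $(Y_a)$ be a countable family of LC spaces with closed subsets $Z_a$. Consider a family of closed sets $T\subset Y_{a_1}\times\dots\times Y_{a_k}$, where $k\ge1$ and the indices depend on $T$. Suppose that
\begin{itemize}
\item no point of any $T$ has a coordinate in $\bigsqcup Z_a$;
\item for each finite set of indices, only finitely many $T$ have all their indices in it.
\end{itemize}
Then there are open neighbourhoods $V_a\subset Y_a$ of $Z_a$ such that every $T$ is disjoint from the corresponding product $V_{a_1}\times\dots\times V_{a_k}$.
\end{lemma}

\begin{proof}
Exhaust $Y=\bigsqcup Y_a$ by compact sets $L_n\subset{\rm int}\,L_{n+1}$, with $L_0=\emptyset$. Let $C_n\subset Y$ be the set of all coordinates of all points of the sets $T\cap(L_n)^k$. Since $L_n$ meets only finitely many $Y_a$, the set $C_n$ is compact. It is disjoint from $\bigsqcup Z_a$. The compact sets $C_n\less{\rm int}\,L_{n-1}$, for $n\ge1$, form a locally finite family, so the complement $\bigsqcup V_a$ of their union is an open neighbourhood of $\bigsqcup Z_a$.

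Given a point of some $T$, let $n$ be minimal such that $L_n$ contains all its coordinates. One of these coordinates lies in $C_n\less L_{n-1}$, and hence not in $\bigsqcup V_a$.
\end{proof}

The next fact is standard. Recall that a proper map to a metric space is closed.

\begin{lemma}\label{le:proper}
Let $g:Y\to(M,d)$ be a continuous map from an LC space to a metric space. If $g$ is proper on a closed subset $Z$, then it is proper on a closed neighbourhood of $Z$.
\end{lemma}

\begin{proof}
Choose a continuous $\delta:Y\to(0,\infty)$ such that each set $\{\delta\ge\eps\}$ with $\eps>0$ is compact. The set
$$
\bigl\{y\in Y\,\big|\,\exists\, z\in Z:\ d(g(y),g(z))<\delta(y),\ \delta(z)<2\delta(y)\bigr\}
$$
is open and contains $Z$, so it contains a closed neighbourhood $C$ of $Z$. Suppose that $y_n\in C$ has no convergent subsequence while $g(y_n)$ converges. Then $\delta(y_n)\to0$. For the corresponding points $z_n\in Z$, the sequence $g(z_n)$ converges and $\delta(z_n)\to0$. This contradicts the properness of $g|_Z$.
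\end{proof}

\subsection{Coherent thinnings}

Parts (ii) and (iii) of the following proposition say that the thinning loses no identifications between the points that it retains. They are needed for the relative constructions later on.

\begin{prop}\label{prop:thin}
Let $\Kk$ be a pre-atlas that satisfies the germ cocycle condition, and let $\Ww\subset\Uu$ be an open neighbourhood of $\Zz$. Let $S\subset\Uu\times\Uu$ be a closed, possibly empty, set such that each point of $S$ with a coordinate in $\Zz$ has a neighbourhood in $S$ that is contained in $R_\Kk$. Then there is an open set $\Vv$ with $\Zz\subset\Vv\subset\Ww$ such that
\begin{enumerate}
\item $\Kk|_\Vv$ is coherent;
\item $\phi_{IJ}^{-1}(V_J)\subset V_I$ for all $I\subset J$;
\item $S\cap(\Vv\times\Vv)\subset R_{\Kk|_\Vv}$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in five steps.

\MS\NI
{\bf Step 1:} {\it There are closed neighbourhoods $C_K\subset W_K$ of $Z_K$ in $U_K$ such that}
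\begin{itemize}
\item[(a)] {\it $C_K\cap\im\phi_{IK}$ is closed in $U_K$ for all $I\subset K$;}
\item[(b)] {\it $\phi_{IK}^{-1}(C_K)\subset N_{IJK}$ for all $I\subset J\subset K$;}
\item[(c)] {\it $R'_{IJ}:=\{(x,y)\in R_{IJ}\,|\,\phi_{IK}(x)\in C_K\}$ is closed in $U_I\times U_J$ if $I\cup J=K$.}
\end{itemize}

\smallskip\NI
For fixed $K$ these are finitely many conditions, and each persists when $C_K$ is replaced by a smaller closed neighbourhood. The set $\im\phi_{IK}\supset Z_K$ is locally compact, so it is closed in some open subset of $U_K$. Choosing $C_K$ in this subset gives (a). Condition (b) follows from \eqref{eq:nbhd}.

For (c) consider the map $g=(\phi_{IK}^{-1},\phi_{JK}^{-1})$ from the LC space $C_K\cap\im\phi_{IK}\cap\im\phi_{JK}$ to $U_I\times U_J$. Because $F_K=F_I\cap F_J$, it maps $Z_K$ homeomorphically onto the closed set $\{(x,y)\in Z_I\times Z_J\,|\,\psi(x)=\psi(y)\}$. So $g|_{Z_K}$ is proper. By Lemma~\ref{le:proper} we may decrease $C_K$ so that $g$ is proper. Then its image $R'_{IJ}$ is closed.

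\smallskip
Let $R'\subset\Uu\times\Uu$ be the union of the $R'_{IJ}$. It is a closed symmetric relation, and $R'_{II}$ is the diagonal of $C_I$. For $x\in\Zz$ we have $xR'y$ if and only if $y\in\Zz$ and $\psi(x)=\psi(y)$.

\MS\NI
{\bf Step 2:} {\it There are closed neighbourhoods $D_I\subset C_I$ of $Z_I$ such that $R'$ is an equivalence relation on $D=\bigsqcup D_I$, and $S\cap(D\times D)\subset R'$.}

\smallskip\NI
For $I,J,L\in\Ii$ let $T_{IJL}\subset U_I\times U_J\times U_L$ be the closure of the set of triples with $xR'y$ and $yR'z$ but not $xR'z$. Suppose that $(x,y,z)\in T_{IJL}$ has a coordinate in $\Zz$. Since $R'$ is closed we have $xR'y$ and $yR'z$. So all three points are zeros with the same image in $X$, and $K:=I\cup J\cup L\in\Ii$. Put $M=I\cup J$. For $(x',y')$ near $(x,y)$ we have $x'\in N_{IMK}$, $y'\in N_{JMK}$, and $\phi_{IM}(x')\in C_M$. As $\phi_{MK}$ is injective, this gives
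$$
x'R'y'\iff\phi_{IM}(x')=\phi_{JM}(y')\iff\phi_{IK}(x')=\phi_{JK}(y').
$$
The same holds for the other two pairs. So transitivity does not fail for any triple near $(x,y,z)$, which is a contradiction.

Similarly, let $T_{IJ}$ be the closure of $(S\less R')\cap(U_I\times U_J)$. A point $(x,y)\in T_{IJ}$ with a coordinate in $\Zz$ would lie in $S$, hence in $R_{IJ}$, with common image in $Z_{I\cup J}$. All nearby points of $S$ would then lie in $R_{IJ}$ with common image in $C_{I\cup J}$, hence in $R'$. This is again a contradiction.

Now apply Lemma~\ref{le:tube} to the pairs $(U_I,Z_I)$ and the sets $T_{IJL}$, $T_{IJ}$, and choose $D_I\subset C_I$ inside the resulting neighbourhoods.

\MS\NI
{\bf Step 3:} {\it There are an embedding $X\subset\HH$, a continuous map $f:D\to\HH$ extending $\psi$, and open sets $P_I\subset U_I$ with $Z_I\subset P_I\subset D_I$, such that $f(x)=f(y)\Leftrightarrow xR'y$ and each $f|_{P_I}$ is an embedding.}

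\smallskip\NI
The embedding and the map $f$ come from Lemma~\ref{le:fun}~(ii),(iii), applied to $R'$ on $D$ and the subset $\Zz$. Since $X$ is open in $\ov X$, there are open sets $G_i\subset\HH$ with $G_i\cap\ov X=F_i$. Then $F_I$ is closed in $G_I:=\bigcap_{i\in I}G_i$. So the injective map $f:D_I\cap f^{-1}(G_I)\to G_I$ is proper on $Z_I$. By Lemma~\ref{le:proper} it is proper, and hence an embedding, on a neighbourhood of $Z_I$. Let $P_I$ be the interior of this neighbourhood in $U_I$.

\MS\NI
{\bf Step 4:} {\it There are open neighbourhoods $O_i\subset\HH$ of $F_i$ such that $O_J:=\bigcap_{i\in J}O_i$ is empty for finite nonempty $J\notin\Ii$, and such that for $I\subset J$ in $\Ii$}
\begin{itemize}
\item[(d)] {\it if $x\in P_I$ and $f(x)\in O_J$, then $x\in U_{IJ}$ and $\phi_{IJ}(x)\in P_J$;}
\item[(e)] {\it if $x\in U_{IJ}$, $\phi_{IJ}(x)\in P_J$, and $f(\phi_{IJ}(x))\in O_J$, then $x\in P_I$.}
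\end{itemize}

\smallskip\NI
First we find, for each $J\in\Ii$, an open set $\Omega_J\supset F_J$ in $\HH$ such that (d) and (e) hold with $\Omega_J$ in place of $O_J$. There are only finitely many $I$ to consider. For (d), note that $P_I\cap\phi_{IJ}^{-1}(P_J)$ is an open neighbourhood of $\psi_I^{-1}(F_J)$ and that $f|_{P_I}$ is an embedding. For (e), apply \eqref{eq:nbhd} with $N=P_I$ and use that $f|_{P_J}$ is an embedding. For finite nonempty $J\notin\Ii$ put $\Omega_J:=\emptyset$.

Now apply Lemma~\ref{le:tube} to the pairs $(G_i,F_i)$ and the closed sets
$$
T_J:=\bigl\{(b,\dots,b)\,\big|\,b\in G_J\less\Omega_J\bigr\}\;\subset\;{\textstyle\prod_{i\in J}}G_i .
$$
If such a $b$ were in some $F_i$, then it would lie in $X\cap G_J=F_J\subset\Omega_J$. So the lemma applies, and it gives open sets $F_i\subset O_i\subset G_i$ with $O_J\subset\Omega_J$ for all $J$.

\MS\NI
{\bf Step 5:} {\it The sets $V_I:=P_I\cap f^{-1}(O_I)$ have the required properties.}

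\smallskip\NI
They are open, and $Z_I\subset V_I\subset W_I$. If $x\in P_I\cap\phi_{IJ}^{-1}(P_J)$, then $xR'\phi_{IJ}(x)$ because $P_J\subset C_J$, and so $f(\phi_{IJ}(x))=f(x)$. Together with (d) and (e) this shows that $\phi_{IJ}^{-1}(V_J)=P_I\cap f^{-1}(O_J)$. Since $O_J\subset O_I$, we obtain (ii) and
\begin{equation}\label{eq:VIJ}
V_{IJ}=P_I\cap f^{-1}(O_J),\qquad f\circ\phi_{IJ}=f\ \text{ on } V_{IJ}.
\end{equation}
The first identity also holds for $J\notin\Ii$, when both sides are empty.

Condition (C2) now follows from $O_J\cap O_K=O_{J\cup K}$. For $I\subset J\subset K$, \eqref{eq:VIJ} gives $V_{IJ}\cap\phi_{IJ}^{-1}(V_{JK})=V_{IK}$. The cocycle identity holds over this set by (b), which proves (C1). By (ii) we have $\phi_{IJ}(V_{IJ})=V_J\cap\im\phi_{IJ}$, which is closed in $V_J$ by (a). This is (C3).

Finally, suppose that $x\in V_I$ and $y\in V_J$ satisfy $f(x)=f(y)$. This value lies in $O_K$ for $K=I\cup J$, so $K\in\Ii$, $x\in V_{IK}$, and $y\in V_{JK}$. Since $f|_{V_K}$ is injective, \eqref{eq:VIJ} gives $\phi_{IK}(x)=\phi_{JK}(y)$. The converse is immediate from \eqref{eq:VIJ}. Thus $R_{\Kk|_\Vv}=R'\cap(\Vv\times\Vv)$, which proves (C4) and (iii).
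\end{proof}

\subsection{Tame thinnings}

\begin{cor}\label{cor:tame}
If $\Kk$ is a filtered weak atlas, then the thinning in Proposition~\ref{prop:thin} can be chosen to be tame.
\end{cor}

\begin{proof}
By (F4) we may decrease $\Ww$ so that $W_J\cap\s_J^{-1}(\E_{IJ})=W_J\cap\im\phi_{IJ}$ for all $I\subset J$ in $\Ii$. Then Proposition~\ref{prop:thin}~(ii) gives \eqref{eq:image} for $\Kk|_\Vv$, and Lemma~\ref{le:tamecoh} applies.
\end{proof}

The next theorem shows that the existence of a filtration is a property of the germs of the coordinate changes. We use the convention $\im\hP_{\emptyset J}:=0_J(Z_J)$.

\begin{thm}\label{thm:crit}
The following are equivalent for a pre-atlas $\Kk$.
\begin{enumerate}
\item Some thinning of $\Kk$ is tame for some filtration.
\item Some thinning of $\Kk$ is a weak atlas that admits a filtration.
\item $\Kk$ satisfies the germ cocycle condition, and each $Z_J$ has an open neighbourhood $W_J$ such that for all $H,I\subset J$
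\begin{itemize}
\item[(L1)] $\im\hP_{IJ}\cap\E_J|_{W_J}$ is closed in $\E_J|_{W_J}$;
\item[(L2)] $\im\hP_{HJ}\cap\im\hP_{IJ}$ and $\im\hP_{(H\cap I)J}$ coincide over $W_J$.
\end{itemize}
\end{enumerate}
In this case the filtration in {\rm(i)} can be taken to be the restriction of $\im0_J\cup\im\hP_{IJ}$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). By \eqref{eq:nbhd}, thinning does not change $\im\hP_{IJ}$ over a small neighbourhood of $Z_J$. So in proving that (ii) implies (iii), we may assume that $\Kk$ is filtered. Condition (F2) for $I\subset I\subset J$ gives $\im\hP_{IJ}=\E_{IJ}\cap\pr_J^{-1}(\im\phi_{IJ})$. Hence (F4) provides a neighbourhood $W_J$ of $Z_J$ over which
$$
\im\hP_{IJ}=\E_{IJ}\cap(\s_J\circ\pr_J)^{-1}(\E_{IJ})
$$
for all nonempty $I\subset J$. For $I=\emptyset$ this holds by convention. Now (L1) follows because $\E_{IJ}$ is closed, and (L2) follows from (F3).

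Assume (iii), and apply Proposition~\ref{prop:thin} with $\Ww=\bigsqcup W_J$. By part (ii) of that proposition, the image of the restricted coordinate change is $\im\hP_{IJ}\cap\E_J|_{V_J}$. So we may assume that $\Kk$ is coherent and that (L1), (L2) hold with $W_J=U_J$. The sets $\E_{IJ}:=\im0_J\cup\im\hP_{IJ}$ are then closed and satisfy (F1) and (F3). By (C1), both sides of (F2) equal $0_K(\im\phi_{JK})\cup\im\hP_{IK}$. For $I\neq\emptyset$ we have $\s_J^{-1}(\E_{IJ})=Z_J\cup\im\phi_{IJ}=\im\phi_{IJ}$. This gives (F4) and \eqref{eq:image}, so $\Kk$ is tame by Lemma~\ref{le:tamecoh}.
\end{proof}

\subsection{Sharpness}

\begin{example}[Failure of tameness]\rm
Let $A=\{1,2\}$, and let $X$ and all the domains be single points. Take $\E_{12}=\R$, with $0$ and $\s$ both equal to the origin and with inclusions as coordinate changes. If $\E_1=(-1,1)$ and $\E_2=\{0\}$, then (L2) holds and (L1) fails. If $\E_1=\E_2=\R$, then (L1) holds and (L2) fails. Both atlases are coherent, and neither has a tame restriction.
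\er
\end{example}

\begin{example}[Failure for uncountable covers]\label{ex:unc}\rm
Let $(F_i)_{i\in A}$ be any uncountable cover of $X$ by nonempty open sets. Since $X$ is separable, some point $p$ lies in uncountably many $F_i$. Choose $t:A\to\R$ that is injective on an uncountable set $A'$ of such indices. Let $w_I$ be the minimum of $1$ and the nonzero numbers $|t_i-t_j|$ with $i,j\in I$. Put
$$
U_{IJ}=F_J\times(-w_J,w_J)^I,\quad U_I=U_{II},\quad \E_I=U_I\times\R^I,\quad \s_I(x,v)=(x,v,v),
$$
and use the inclusions $\R^I\subset\R^J$ as coordinate changes. These data satisfy the strong cocycle condition, and $\E_{IJ}=U_J\times\R^I$ is a filtration.

Yet no thinning satisfies (C2). Indeed, fix $a\in A'$. For each $i\in A'\less\{a\}$, the domain $V_{\{a\}\{a,i\}}$ contains $\{p\}\times(-\eps_i,\eps_i)$ for some $\eps_i>0$. There is $\eps>0$ with $\eps_i>\eps$ for uncountably many $i$, and two of these indices satisfy $0<|t_i-t_j|<\eps$. Then $(p,\eps)$ lies in $V_{\{a\}\{a,i\}}\cap V_{\{a\}\{a,j\}}$ but not in $U_{\{a\}\{a,i,j\}}$. So the covers for which Theorem~\ref{thm:main}~(i) always holds are exactly the countable ones.
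\er
\end{example}

\begin{example}[Failure without local compactness]\label{ex:lc}\rm
Let $Y_n$ consist of a point $p$, points $q_1,\dots,q_n$, and isolated points $a_{k\ell},c_{k\ell}$ for $k,\ell\in\N$. The basic neighbourhoods of $p$ are $\{p\}\cup\{a_{k\ell}\,|\,k>m\}$, and those of $q_k$ are $\{q_k\}\cup\{a_{k\ell},c_{k\ell}\,|\,\ell>m\}$, for $m\in\N$. Each $Y_n$ is regular and second countable, hence metrizable, and it is a subspace of $Y_{n+1}$. Take $X=U_I=\{p\}$, $A=\N$, and $\E_I=Y_{\max I}$, with both sections equal to $p$. Then (C1)--(C4) hold, and there are no proper restrictions.

Suppose that all $Y_n$ embed compatibly in one metric space. For some $r>0$, all $c_{k\ell}$ have distance at least $2r$ from $p$. For large $k$, all $a_{k\ell}$ have distance at most $r$ from $p$. But $q_k=\lim_\ell a_{k\ell}=\lim_\ell c_{k\ell}$, a contradiction. So there is no global chart, even a merely metrizable one.
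\er
\end{example}

\section{Families and concordances of shrinkings}\label{s:fam}

The intersection of two coherent thinnings is again coherent, as one sees directly from (C1)--(C4). So thinnings can always be compared through a common refinement. This fails for shrinkings, since the intersections of their footprints need not cover $X$. We compare shrinkings by extending families instead. In this section $\Kk$ is a compact pre-atlas that satisfies the germ cocycle condition.

\subsection{Extension of families}

For a nonempty LC space $P$, the products of all charts and coordinate changes with $P$ form a pre-atlas $P\times\Kk$ on $P\times X$. A filtration of $\Kk$ induces one of $P\times\Kk$.

\begin{defn}
A {\bf family of shrinkings} over $P$ is an open set $\Vv\subset P\times\Uu$ that lies in $P\times C$ for some compact $C\subset\Uu$, and whose slice over each point of $P$ defines a shrinking of $\Kk$. It is {\bf coherent} or {\bf tame} if $(P\times\Kk)|_\Vv$ is. A {\bf metric family} is a coherent family together with an admissible metric for $(P\times\Kk)|_\Vv$.
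\end{defn}

\begin{thm}\label{thm:fam}
Let $P_0\subset P_1\subset P$, with $P_0$ closed and $P_1$ open, both possibly empty. Given a metric family $(\Vv^*,d^*)$ over $P_1$, there is a metric family $(\Vv,d)$ over $P$ that agrees with it over a neighbourhood of $P_0$. If $\Kk$ is a filtered weak atlas and $\Vv^*$ is tame, then $\Vv$ can be chosen tame.
\end{thm}

\begin{proof}
Choose a continuous $\tau:P\to[0,5]$ with $\tau=0$ on $P_0$ and $\tau=5$ outside $P_1$. We also regard $\tau$ as a function on each space over $P$.

\MS\NI
{\bf Step 1:} {\it There is a family of shrinkings $\Ww$ over $P$ that equals $\Vv^*$ where $\tau\le2$.}

\smallskip\NI
Choose open sets $G_i\sqsubset F_i$ that cover $X$ and have $\bigcap_{i\in I}G_i\ne\emptyset$ for all $I\in\Ii$. Let $F^*_i\subset P_1\times X$ be the footprints of $\Vv^*$, and put
$$
F'_i:=\bigl(F_i^*\cap\{\tau<4\}\bigr)\cup\bigl((P\times G_i)\cap\{\tau>3\}\bigr).
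$$
Over each point of $P$ these sets cover $X$ and have nonempty intersections $F'_I$. There are compact $L_i\subset F_i$ with $F'_i\subset P\times L_i$. Let $N_I\sqsubset U_I$ be an open neighbourhood of $\psi_I^{-1}(\bigcap_{i\in I}L_i)$. Let $\Uu'$ be the open set obtained from $\bigsqcup P\times N_I$ by removing, for each $I$, the zeros that do not lie over $F'_I$. Then $\Ww:=(\Vv^*\cap\{\tau<3\})\cup(\Uu'\cap\{\tau>2\})$ is as required, and it has footprints $F'_I$.

\MS\NI
{\bf Step 2:} {\it There is a coherent family $\Vv$ over $P$ that equals $\Vv^*$ where $\tau<1$.}

\smallskip\NI
Let $R^*$ be the equivalence relation of $\Vv^*$, and let $S$ be its part over $\{\tau\le2\}$. Then $S$ is closed in $\Ww\times\Ww$ and contained in $R_{(P\times\Kk)|_\Ww}$. Apply Proposition~\ref{prop:thin} to $(P\times\Kk)|_\Ww$ and $S$ to obtain $\Vv'\subset\Ww$, and put
$$
\Vv:=\Vv'\cup\bigl(\Vv^*\cap\{\tau<1\}\bigr).
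$$
This open set equals $\Vv^*$ where $\tau<1$, and it equals $\Vv'$ where $\tau\ge1$. Conditions (C1) and (C2) can be checked slice by slice, so they hold. Conditions (C3) and (C4) are local over $P$, and they hold over $\{\tau>1\}$. Over $\{\tau<2\}$ we have $\Vv\subset\Vv^*$ and
$$
\phi_{IJ}(V_{IJ})=V_J\cap\phi_{IJ}(V^*_{IJ}),\qquad R_{(P\times\Kk)|_\Vv}=R^*\cap(\Vv\times\Vv).
$$
Indeed, these identities are trivial where $\tau<1$, and they follow from Proposition~\ref{prop:thin}~(ii),(iii) where $1\le\tau<2$. So there (C3) and (C4) are inherited from $\Vv^*$.

In the tame case choose $\Vv'$ tame by Corollary~\ref{cor:tame}. Then \eqref{eq:image} holds in every slice of $\Vv$, so $\Vv$ is tame by Lemma~\ref{le:tamecoh}.

\MS\NI
{\bf Step 3:} {\it There is an admissible metric for $\Vv$ that equals $d^*$ where $\tau\le\frac13$.}

\smallskip\NI
Proposition~\ref{prop:global} gives some admissible metric $d'$. The maps $\kappa^*(x)=d^*(x,\cdot)$ and $\kappa'(x)=d'(x,\cdot)$ are isometries for $d^*$ and $d'$ into spaces of bounded functions with the supremum norm. Let $\beta:P\to[0,1]$ be continuous, with $\beta=1$ where $\tau\le\frac13$ and $\beta=0$ where $\tau\ge\frac23$. Then
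$$
\kappa:=\bigl(\beta\kappa^*,\,(1-\beta)\kappa',\,\beta\bigr)
$$
is a bounded map on the virtual neighbourhood of $\Vv$, and it is continuous on each chart. From $\kappa$ one recovers $\kappa^*$ continuously where $\beta>0$, and $\kappa'$ where $\beta<1$. So $\kappa$ is injective and embeds each chart. Define $d$ by pulling back the sum of the three norms.
\end{proof}

\subsection{Uniqueness of shrinkings}\label{ss:conc}

A {\bf metric concordance} between coherent shrinkings $\Vv^0,\Vv^1$ with admissible metrics $d^0,d^1$ is a metric family $(\Vv,d)$ over $[0,1]$ with the following two properties. For $\alpha=0,1$, it is the product of an interval with $\Vv^\alpha$ near $t=\alpha$, with metric $|t-t'|+d^\alpha$. Moreover, $d\ge|t-t'|$ everywhere. Such a family is a Kuranishi concordance with an admissible collared metric in the sense of \cite[Definitions~4.1.6 and 4.2.1]{MW}.

\begin{cor}\label{cor:conc}
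Coherent shrinkings of $\Kk$ exist, and any two of them with admissible metrics are joined by a metric concordance. Moreover, every metric family over the boundary of a compact manifold extends over the manifold. For a filtered weak atlas the same statements hold for tame shrinkings and families.
\end{cor}

\begin{proof}
For existence, apply Theorem~\ref{thm:fam} with $P$ a point and $P_1=\emptyset$. A metric family over $P_0=\partial P$ extends to an open collar $P_1$ as a product, with the sum metric, so the theorem gives the extension statement. For a concordance take $P=[0,1]$, and let the distance between points over $0$ and points over $1$ be a positive constant that bounds $d^0$ and $d^1$. Extend as above and replace $d$ by $\max(d,|t-t'|)$. This metric is still admissible, and it is unchanged in each collar.
\end{proof}

In particular, metric families over spheres extend over balls. In this sense the choice of shrinking and metric is contractible.

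\section{Reductions and smooth global charts}\label{s:app}

We end with two consequences for perturbation theory. Throughout this section $\Kk$ is compact.

\subsection{Compactness of perturbed zero sets}

Following \cite[Definition~5.1.2]{MW}, a {\bf reduction} is an open set $\Vv=\bigsqcup V_I\sqsubset\Uu$ such that $\pi_\Kk(\Vv)\supset\pi_\Kk(\Zz)$, each nonempty $V_I$ meets $Z_I$, and $\pi_\Kk(\ov{V_I})\cap\pi_\Kk(\ov{V_J})=\emptyset$ unless $I\subset J$ or $J\subset I$. The next result extends the existence statement in \cite[Theorem~5.1.6]{MW} and the compactness statement in \cite[Theorem~5.2.2]{MW} from tame to coherent atlases.

\begin{cor}\label{cor:red}
A compact coherent atlas has a reduction. Given any reduction $\Vv$, let $\sigma_I:V_I\to\E_I$ be continuous sections with $\hP_{IJ}\circ\sigma_I=\sigma_J\circ\phi_{IJ}$ on $V_I\cap\phi_{IJ}^{-1}(V_J)$. Suppose that their zero set $\Zz_\sigma\subset\Vv$ satisfies $\pi_\Kk(\Zz_\sigma)\subset\pi_\Kk(\Cc)$ for some $\Cc\sqsubset\Vv$. Then the quotient of $\Zz_\sigma$ by the coordinate changes is compact and metrizable.
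\end{cor}

\begin{proof}
Embed $\Kk$ in a global chart with domain $B\supset X$. By \cite[Lemma~5.3.1]{MW}, there is a cover of $X$ by open sets $X_I\sqsubset F_I$ whose closures are disjoint for incomparable indices. Choose open neighbourhoods $N_I\subset B$ of $\ov{X_I}$ whose closures have the same property. Any open sets $V_I\sqsubset j_I^{-1}(N_I)$ with $V_I\cap Z_I=\psi_I^{-1}(X_I)$, taken empty when $X_I$ is, form a reduction.

Equivalent points of a reduction $\Vv$ have comparable indices, so by Proposition~\ref{prop:Haus} they are related by one coordinate change. Hence $\Zz_\sigma$ is saturated in $\Vv$, and its quotient injects continuously into $B$. That quotient is the image of the compact set $\Zz_\sigma\cap\ov\Cc$. So it is compact, and the injection is an embedding.
\end{proof}

\subsection{Smooth global charts}

The chart of Proposition~\ref{prop:global} does not remember the virtual dimension. For smooth atlases with trivial isotropy one can do better. As in \cite{MW1}, call $\Kk$ {\bf smooth} if the $U_I$ are smooth manifolds without boundary, $\E_I=U_I\times E_I$ for finite dimensional vector spaces $E_I$, the sections are given by smooth maps $s_I:U_I\to E_I$, and $\hP_{IJ}=\phi_{IJ}\times\widehat\phi_{IJ}$ with $\phi_{IJ}$ a smooth embedding and $\widehat\phi_{IJ}$ a linear injection. We also require the {\bf index condition}: at each point of $\im\phi_{IJ}$, the derivative $ds_J$ induces an isomorphism $TU_J/d\phi_{IJ}(TU_I)\to E_J/\widehat\phi_{IJ}(E_I)$. We do not assume additivity.

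\begin{thm}\label{thm:smooth}
Let $\Kk$ be a compact smooth pre-atlas that satisfies the germ cocycle condition. Then some coherent shrinking of $\Kk$ embeds in a global chart given by a smooth section $\s$ of a vector bundle $\Ee$ over an open set $M\subset\R^N$. The embeddings of the charts are smooth and fiberwise linear, and they satisfy the index condition at the zeros.
\end{thm}

Up to equivalence of derived manifolds, the existence of a single chart is known \cite{Sp,BJ}, and the bundle below is the normal bundle used in that theory. McDuff \cite{Mc2} builds a single chart from an additive atlas, allowing isotropy and $C^0$ charts. The point here is that the given charts embed with strict compatibility, and that no additivity is needed.

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\Kk$ is coherent. We begin with two observations about an arbitrary shrinking $\Kk|_\Ww$.

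First, every neighbourhood of $\Ww\cap\Zz$ in $\Ww$ contains a coherent shrinking $\Vv$ whose virtual neighbourhood injects into $|\Kk|$. This is Proposition~\ref{prop:thin} for $\Kk|_\Ww$ and $S=R_\Kk\cap(\Ww\times\Ww)$. The hypothesis on $S$ holds because equivalent zeros in $W_I$ and $W_J$ have their common image in the open set $W_{I\cup J}$.

Second, consider the compact set $Q:=\pi_\Kk(\ov\Ww)$. For $q\in Q$ let $K=K(q)$ be the union of all $I$ with $q\in\pi_\Kk(\ov{W_I})$. By Proposition~\ref{prop:Haus} and (C2), every representative of $q$ in $\ov{W_I}$ lies in $U_{IK}$. Hence
$$
Q_q:=Q\less\Bigl({\textstyle\bigcup_{I\not\subset K}}\pi_\Kk(\ov{W_I})\,\cup\,{\textstyle\bigcup_{I\subset K}}\pi_\Kk(\ov{W_I}\less U_{IK})\Bigr)
$$
is an open neighbourhood of $q$ in $Q$ that is a subspace of $U_K$. For $q'\in Q_q$ we have $K(q')\subset K(q)$.

\MS\NI
{\bf Step 1:} {\it We may assume that $|\Kk|$ injects into $\R^N$ so that each $U_I$ is a smooth submanifold.}

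\smallskip\NI
Choose a shrinking $\Ww$. For $q\in Q$ choose local coordinates $u_q$ on $U_{K(q)}$ near $q$. Choose a smooth function $\chi_q$, supported in their domain, with $\chi_q(q)=1$ and with ${\rm supp}\,\chi_q\cap Q_q$ compact. Extend $(\chi_q,\chi_qu_q)$ by zero from $Q_q$ to $Q$. The result is continuous. Its pullback to $W_I$ is smooth, since over $Q_q$ it factors through $\phi_{IK(q)}$. Finitely many of the sets $\{\chi_q\ne0\}$ cover $Q$. The corresponding maps together give a topological embedding $Q\to\R^N$ that is an immersion on each $W_I$. Now replace $\Kk$ by a shrinking $\Kk|_\Vv$ as in the first observation.

\MS\NI
{\bf Step 2:} {\it Construction of the bundle.}

\smallskip\NI
On $U_I\subset\R^N$ consider the smooth vector bundle
$$
\Ee_I:=(E_I\oplus\R^N)\big/\bigl\{(ds_I(v),-v)\,\big|\,v\in TU_I\bigr\}.
$$
It contains $E_I$ as the subbundle of classes $[e,0]$. The map $D:v\mapsto[0,v]$ induces an isomorphism $\R^N/TU_I\to\Ee_I/E_I$. By the index condition and the snake lemma, $\widehat\phi_{IJ}\oplus\id$ induces an isomorphism $\Ee_I\to\Ee_J$ over $U_{IJ}$. These isomorphisms satisfy the cocycle identity, and they preserve $D$ and the sections $[s_I,0]$.

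Choose a new shrinking $\Ww$ and form $Q\subset\R^N$ as above. The $\Ee_I$ glue to a vector bundle on $Q$ that equals $\Ee_{K(q)}$ over $Q_q$. Near $q''\in Q_q\cap Q_{q'}$, local trivializations of $\Ee_{K(q)}$ and $\Ee_{K(q')}$ both restrict to smooth trivializations of $\Ee_{K(q'')}$. So the transition functions on $Q$ are locally restrictions of smooth functions on $\R^N$. Using a partition of unity, embed this bundle in $Q\times\R^m$. The orthogonal projections onto its fibers then extend to a smooth matrix valued function on $\R^N$. Near $Q$, compose this function with a smooth neighbourhood retraction onto the manifold of orthogonal projections. We obtain a smooth vector bundle $\Ee$ near $Q$ that extends the given one.

\MS\NI
{\bf Step 3:} {\it Construction of the section.}

\smallskip\NI
Identify $X$ with $\pi_\Kk(\Zz)\subset Q$. Let $p\in X$ and $K=K(p)$. Choose an open neighbourhood $M_p\subset\R^N$ of $p$ with $M_p\cap Q\subset Q_p$, and a smooth map $r:M_p\to U_K$ that is the identity on $M_p\cap U_K$. After decreasing $M_p$, the identification of $r^*\Ee_K$ with $\Ee$ over $M_p\cap Q$ extends to a smooth isomorphism over $M_p$. So
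$$
\s_p(y):=\bigl[\,s_K(r(y)),\ y-r(y)\,\bigr]
$$
is a smooth section of $\Ee|_{M_p}$ that equals $[s_K,0]$ on $Q\cap M_p$. At each point of $X\cap M_p$ it vanishes, and its derivative there is
$$
v\;\mapsto\;\bigl[\,ds_K(dr(v)),\ v-dr(v)\,\bigr]=[0,v]=D(v).
$$
Patch the $\s_p$ by a partition of unity on $M:=\bigcup M_p$. The resulting section $\s$ equals $[s_I,0]$ on each $W_I\cap M$ and has derivative $D$ along $X$. In particular, the index condition holds at the zeros.

Given $z\in X$, choose $I$ with $z\in W_I$, and extend $E_I$ from $W_I$ to a subbundle $\Ee'\subset\Ee$ near $z$. The section of $\Ee/\Ee'$ induced by $\s$ vanishes on $W_I$ near $z$, and its derivative at $z$ is surjective with kernel $T_zU_I$. So near $z$ its zero set is a manifold of dimension $\dim U_I$, and it therefore coincides with $W_I$. Hence all zeros of $\s$ near $z$ lie in $X$. Decrease $M$ so that $\s^{-1}(0)=X$. Finally, the first observation provides a coherent shrinking inside $\bigsqcup(W_I\cap M)$ whose virtual neighbourhood injects into $M$. Since each $E_I\to\Ee$ is injective on fibers, this shrinking embeds in the chart $(M,\Ee,\s)$.
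\end{proof}

\end{document}
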